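\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\g{\boldsymbol{\mathfrak g}}\def\BK{\boldsymbol K}
\def\F{\mathcal F}\def\N{\mathcal N}\def\K{\mathcal K}
\def\A{\mathcal A}\def\B{\mathcal B}\def\T{\mathcal T}\def\PP{\mathcal P}
\def\Spec{\operatorname{Spec}}\def\Red{\operatorname{Red}}
\def\Unit{\operatorname{Unit}}\def\re{\operatorname{Re}}

\begin{document}

\title{Algebraic families single out the hydrogen atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the hydrogen atom can be read off from an algebraic family of Harish-Chandra modules. We prove that this property characterizes hydrogen in every dimension $n\ge2$. Once a nonzero exponentially decaying potential is added, no algebraic family accounts for the bound states, whatever its reductive group and its infinitesimal character. The reason is that the spectrum then contains infinitely many Rydberg series, each with a divergent Ritz expansion. In particular, the number of distinct energy levels between two consecutive hydrogen levels tends to infinity. We prove this last statement also for tails of one sign that are bounded by an inverse square.
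\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Pauli obtained the energy levels of hydrogen from commutation relations \cite{Pau}, and Fock traced their degeneracy to an action of $SO(4)$ \cite{Foc}. The group depends on the energy. For the two-dimensional atom, Subag expressed this dependence by an algebraic family of Harish-Chandra pairs, in the sense of \cite{BHS1,BHS2}, and constructed a family of modules $\F$ over it. He proved that the bound-state energies are the reducibility points of $\F$, and that the whole spectrum is the set of energies at which $\F$ has an infinitesimally unitary Jantzen quotient \cite[Thms.~IV.1, IV.2]{Sub}. Higson and Subag treated three dimensions and related the Jantzen form to the spectral decomposition \cite{HS}. Another algebraic derivation of the spectrum is given in \cite{BS}.

These works concern the pure Coulomb potential. Our aim is to determine which atoms admit such a description, and so to turn the theorems of \cite{Sub,HS} into equivalences. Let $n\ge 2$, $k>0$, $r=|x|$, and
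\[
H=-\tfrac12\triangle-\frac kr,\qquad H_W=H+W\qquad\text{on }L^2(\R^n),
\]
where $W$ is real and both operators have form domain $H^1(\R^n)$. We say that $W$ \emph{decays exponentially} if $e^{ar}W\in L^q(\R^n)$ for some $a>0$ and some finite $q>n/2$. Such a potential need not be radial, small, bounded or of one sign. Put
\[
\rho=\frac{n-1}2,\qquad \N=\{\rho,\rho+1,\dots\},\qquad E(\nu)=-\frac{k^2}{2\nu^2}.
\]
The eigenvalues of $H$ are the numbers $E(N)$, $N\in\N$. We write $D_W(N)$ for the number of \emph{distinct} eigenvalues of $H_W$ in the open interval $(E(N),E(N+1))$.

By a \emph{reductive family} we mean a generically irreducible, quasi-admissible algebraic family of Harish-Chandra modules over the energy line, for a family of pairs whose general fiber comes from a real reductive group (see Section \ref{s:red}). The group is arbitrary, and we do not ask that it act on the solutions. A set $S\subset\C$ \emph{obeys an algebraic quantization rule} if there is a polynomial $P(E,m)$, with $P(\cdot,m)\not\equiv0$ for every integer $m$, such that
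\[
S\subset\{E:\ P(E,m)=0\text{ for some }m\in\Z\}.
\]
Balmer's formula is the rule $P=2E(m+\rho)^2+k^2$. Finite sets obey a rule, and the property is preserved by finite unions.

\begin{theorem}\label{t1}
Let $n\geq2$ and let $W$ decay exponentially. The following are equivalent.
\begin{enumerate}
\item $W=0$.
\item Near $E=0$, $\Spec(H_W)$ is the set of real points at which some reductive family has a nonzero infinitesimally unitary Jantzen quotient.
\item There are finitely many reductive families whose reducibility points include all but finitely many negative eigenvalues of $H_W$.
\item The negative eigenvalues of $H_W$ obey an algebraic quantization rule.
\item $D_W(N)$ does not tend to infinity with $N$.
\end{enumerate}
\end{theorem}

Conditions (2)--(5) prescribe neither the energies nor their multiplicities. They all fail for $W\neq0$ because of the following structure in the spectrum.

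\begin{theorem}\label{t2}
Let $W\ne0$ decay exponentially. There are infinitely many continuous functions $\delta_j:(R_j,\infty)\to(0,1)$ with these properties.
\begin{enumerate}
\item For all large $N\in\N$ the equation $\nu=N+\delta_j(\nu)$ has a solution $\nu_{j,N}$, and $E(\nu_{j,N})$ is an eigenvalue of $H_W$.
\item The $\delta_j$ have asymptotic expansions in powers of $\nu^{-2}$. These are pairwise different, and each has radius of convergence zero.
\item If $S$ obeys an algebraic quantization rule, then for each $j$ the set of $N$ with $E(\nu_{j,N})\in S$ has density zero.
\end{enumerate}
\end{theorem}

In spectroscopic language, each sequence $E(\nu_{j,N})$ is a Rydberg series, and (2) concerns its Ritz expansion. For the count of levels, exponential decay is needed on one side only. This admits, for example, the $-r^{-4}$ polarization tail of an alkali core.

\begin{theorem}\label{t3}
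Suppose that $W\neq 0$, that $|W|\le C/(r(1+r))$, and that the positive or the negative part of $W$ is at most $Ce^{-ar}/r$, with $a>0$. Then $D_W(N)\to\infty$. Moreover, conditions (2) and (3) of Theorem \ref{t1} cannot be met by families over contraction pairs, such as the pairs of \cite{Sub,HS}.
\end{theorem}

The closest earlier result on the breaking of the hydrogen levels that we know is due to Baumgartner, Grosse and Martin \cite{BGM}. It concerns radial potentials whose Laplacian has a sign. The decomposition of the resolvent in Section \ref{s:jf} is an operator form of the quantum defect theory of Ham and Seaton \cite{Ham,Sea}, where the cotangent and the digamma function already appear. The main new step is Proposition \ref{p:rank}, which says that the resulting defect operator has unbounded rank. Its proof combines the continuation of nearly forward amplitudes, as in \cite{Khu}, with a Born limit, as in \cite{Fad}. It plays the part that Luecking's finite rank theorem \cite{Lue} plays for Toeplitz operators. The divided differences in Section \ref{s:dio} are D\"orge's device \cite{Dor}.

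From now on we rescale so that $k=1$.

\section{Algebraic families}

In this section we show that the reducibility points of any reductive family obey an algebraic quantization rule.

\subsection{Reductive families}\label{s:red}
Let $G$ be the group of real points of a connected reductive algebraic group, and let $(\mathfrak g,K)$ be its Harish-Chandra pair. We consider algebraic families of pairs $(\g,\BK)$ over $\C$, with $\BK$ constant with fiber $K$. We require that for all but finitely many $E$ there be an isomorphism of pairs $\iota:(\mathfrak g,K)\to(\g|_E,K)$ that is the identity on $K$.

An example is the \emph{contraction pair}. Here $\g=\C[E]\otimes(\mathfrak k\oplus\mathfrak p)$, and the bracket of two elements of $\mathfrak p$ is multiplied by $E$. The pairs of \cite{Sub} and \cite{HS} are of this kind, with $G=SO(2,1)$ and $G=SO(3,1)$.

A \emph{reductive family} is a family $\F$ of $(\g,\BK)$-modules whose $K$-isotypic parts are free $\C[E]$-modules of finite rank, and for which the set $\Red(\F)$ of points with reducible fiber is at most countable.

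\subsection{Reducibility points}
We use the following irreducibility criterion, which goes back to \cite{SV}; see also \cite[Sec.~3]{Mat} and \cite{Ren}.

\begin{fact}\label{f:irr}
Let $Q$ be a parabolic subgroup of $G$ with nilradical $\mathfrak n$. Let $X$ be an irreducible Harish-Chandra module of its Levi factor, with infinitesimal character $\Lambda$. If $\langle\Lambda,\check\alpha\rangle\notin\Z$ for every root $\alpha$ of $\mathfrak n_\C$, then the normalized induced module $\operatorname{Ind}_Q^GX$ is irreducible.
\end{fact}

\begin{proposition}\label{p:rule}
For a reductive family $\F$, the set $\Red(\F)$ obeys an algebraic quantization rule.
\end{proposition}

\begin{proof}
An irreducible $(\mathfrak g,K)$-module is a subquotient of a minimal principal series, with continuous parameter $\eta$, say. The set of restricted roots $\beta$ with $\langle\eta,\check\beta\rangle\in\mathbb Q$ contains every restricted root in its rational span. It is therefore the restricted root system of the Levi factor $MA$ of a parabolic subgroup $Q$. The composition factors of a principal series do not depend on the choice of positive roots. So induction in stages and Fact \ref{f:irr} show that our module is
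\[
I(V,\chi)=\operatorname{Ind}_Q^G(V\otimes e^\chi).
\]
Here $V$ is a composition factor of a principal series of $M$ with rational parameter, and $\langle\Lambda,\check\alpha\rangle\notin\mathbb Q$ for the roots of $\mathfrak n_\C$. There are only countably many pairs $(Q,V)$. Hence one of them describes $\F|_E$ in this way for uncountably many $E$. We fix that pair.

Let $Z$ be the set of triples $(E,\iota,\chi)$ such that the modules $\iota^*\F|_E$ and $I(V,\chi)$ give the same trace to the compression of $gu$ to each $K$-isotypic space, for all $g\in K$ and $u\in\mathcal U(\mathfrak g)$. These conditions are polynomial, so $Z$ is a variety. At each of its points the two modules have the same composition factors. In particular $E$ determines the infinitesimal character up to automorphisms of $\mathfrak g$. So for given $E$, each function $\langle\Lambda,\check\alpha\rangle$ takes finitely many values.

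Some irreducible component $Z_0$ contains the triples found above for uncountably many $E$. Its projection to the $E$-line is constructible and infinite, hence cofinite. For each root $\alpha$ of $\mathfrak n_\C$, the image of $Z_0$ under $(E,\langle\Lambda,\check\alpha\rangle)$ is dense in an irreducible plane curve $P_\alpha=0$. This curve is not a line $m=m_0$ with $m_0\in\Z$, since it has points with $m\notin\mathbb Q$. By Fact \ref{f:irr}, all but finitely many reducibility points satisfy the rule $P=\prod_\alpha P_\alpha$.
\end{proof}

For any rule $P$ and large $\nu$, the roots $m$ of $P(E(\nu),m)$ are given by finitely many convergent Puiseux series
\begin{equation}\label{e:puis}
m_1(\nu),\dots,m_d(\nu)
\end{equation}
in $1/\nu$, and none of them is a constant integer. Thus $\Red(\F)$ has no accumulation point in some interval $(-\epsilon,0)$.

\begin{lemma}\label{l:lin}
If $\F$ is a reductive family over a contraction pair and $R_0$ is large, then $E(\nu)\in\Red(\F)$ for only $O(R)$ values $\nu\in[R_0,R]$.
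\end{lemma}

\begin{proof}
One may take for $\iota$ the map that multiplies $\mathfrak p$ by $E^{-1/2}$. A central element of $\mathcal U(\mathfrak g)$ of degree $s$ then acts on $\F|_{E(\nu)}$ with eigenvalues $O(\nu^s)$. Hence $\Lambda=O(\nu)$, and the series \eqref{e:puis} of $\prod P_\alpha$ are $O(\nu)$. Each nonconstant one is injective for large $\nu$.
\end{proof}

\subsection{Jantzen quotients}
Suppose that the pair has a real structure and that $\F$ carries a nonzero invariant Hermitian form with values in $\C[E]$. The order of vanishing of this form defines the Jantzen filtration of each real fiber, and the Jantzen quotients inherit nondegenerate forms \cite[Sec.~4]{BHS2}. Let $\Unit(\F)$ be the set of real $E$ at which the form on some nonzero quotient is definite. Condition (2) of Theorem \ref{t1} means that, for one such $\F$, the sets $\Spec(H_W)$ and $\Unit(\F)$ agree near $0$.

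\begin{lemma}\label{l:unit}
Every isolated point of $\Unit(\F)$ in $(-\epsilon,0)$ lies in $\Red(\F)$.
\end{lemma}

\begin{proof}
After division by a real polynomial, the form is nonzero on every real fiber. It is then nondegenerate on every irreducible real fiber. A point of $(-\epsilon,0)\setminus\Red(\F)$ lies in an open interval of irreducible fibers. On that interval the signature on each $K$-isotypic space is constant. So the interval is either contained in $\Unit(\F)$ or disjoint from it.
\end{proof}

\section{The Jantzen form and the resolvent}\label{s:jf}

In this section we show that the singularity of the resolvent of $H$ at $E=0$ is carried by a single scalar function. Here and in Section \ref{s:bs}, $W$ decays exponentially. We fix $b>0$ with
\[
U:=|W|e^{4br}\in L^1\cap L^q,
\]
and write $W=wJw$, where $w=|W|^{1/2}$ and $J(x)=\pm1$. By the Sobolev embedding, multiplication by $w$, $U^{1/2}$ or $r^{-1/2}$ is compact from $H^1$ to $L^2$.

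\subsection{The regular solutions}
Let $Y$ be a spherical harmonic of degree $l$, and put $\lambda=\rho+l$. Up to a scalar, the solution of $H\psi=E\psi$ with angular part $Y$ that is bounded near $0$ is $\phi_l(r,E)Y$, where
\[
\phi_l=r^l\sum_{j\ge0}c_jr^j,\qquad j(j+2\lambda-1)c_j=-2c_{j-1}-2Ec_{j-2},
\]
$c_0=1$ and $c_{-1}=0$. With $E=p^2/2$, set
\[
\gamma_l(p)=\frac{2^\lambda}{\Gamma(2\lambda)}\prod_{s\in\rho+\Z,\ 0<s<\lambda}(1+isp),
\qquad \mathsf j_l(E)=\gamma_l(p)\gamma_l(-p).
\]
For $n=2$ the polynomials $\mathsf j_l$ are, up to positive constants, the coefficients of the Jantzen form of \cite[Sec.~IV]{Sub}. For every $n$ they are nonnegative on $\Spec(H)$. We recall the Coulomb eigenfunction expansion; see \cite[Ch.~V]{LL}, and \cite{DR} for general $\lambda$.

\begin{fact}
The spectral measure of $H$ in angular momentum $l$, relative to $\phi_l$, is $4^\lambda\Gamma(2\lambda)^{-2}$ times the measure that has density
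$(2\pi)^{-1}p^{2\lambda-1}e^{\pi/p}|\Gamma(\lambda+i/p)|^2$
on $E>0$, and mass
$N^{-2\lambda-2}\,\Gamma(N+\lambda)/\Gamma(N-\lambda+1)$
at $E(N)$ for $N=\lambda,\lambda+1,\dots$.
\end{fact}

By the functional equations of $\Gamma$, this spectral measure equals $\mathsf j_l\,d\mu$, where
\[
d\mu=\sum_{N\in\N}N^{-3}\,\delta_{E(N)}+\frac{1_{E>0}\,dE}{1+(-1)^ne^{-2\pi/p}}.
\]
What matters is that $\mu$ is independent of $l$. Define $\Phi(p):L^2(S^{n-1})\to L^2(\R^n)$ by
\[
\Phi(p)Y=\gamma_l(p)\,w\,\phi_l(r,p^2/2)\,Y .
\]

\begin{lemma}
For $|p|<b/2$, $\Phi(p)$ is a holomorphic family of Hilbert--Schmidt operators.
\end{lemma}

\begin{proof}
Since $2\lambda\geq 1$, we have $j^2|c_j|\le2|c_{j-1}|+\frac14b^2|c_{j-2}|$. Induction gives $|c_j|\le Cb^j/j!$, with $C$ independent of $l$ and $p$. The product in $\gamma_l$ is $O(b^l\,\Gamma(\lambda))$, so the duplication formula gives $|\gamma_l|\le C(b/2)^l/l!$. Therefore $|\gamma_l\phi_l|\le C2^{-l}e^{2br}$. Finally $we^{2br}\in L^2$, and $\sum|Y|^2$ over an orthonormal basis of degree $l$ is a constant of polynomial growth in $l$.
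\end{proof}

Put $\Phi^\sharp(p)=\Phi(\bar p)^*$ and $\PP(E)=\Phi(p)\Phi^\sharp(p)$. The kernel of $\PP$ involves $\gamma_l$ only through $\mathsf j_l$. Thus $\PP$ is holomorphic in $E$ near $0$, self-adjoint for real $E$, and nonnegative for $E\in\Spec(H)$. For bounded Borel functions $F$ supported near $0$,
\begin{equation}\label{e:sp}
wF(H)w=\int F(E)\PP(E)\,d\mu(E).
\end{equation}

\subsection{The resolvent near zero energy}
For $E\notin[0,\infty)$ write $E=E(\nu)$ with $\re\nu>0$. Let $\theta\in\{0,\frac12\}$ be the fractional part of $\rho$, and put
\[
g(\nu)=\log\nu-\frac{\Gamma'}{\Gamma}(\nu+\theta)+\frac{\theta-\frac12}{\nu},\qquad
h_0(E)=g(\nu)-\pi\cot\pi(\nu-\rho).
\]
Stirling's formula gives
\begin{equation}\label{e:stir}
g(\nu)\sim\hat g=\sum_{j\ge1}\frac{B_{2j}(\theta)}{2j}\,\nu^{-2j}.
\end{equation}
This series diverges, because $|B_{2j}(\theta)|\sim2(2j)!/(2\pi)^{2j}$.

\begin{proposition}\label{p:res}
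For small $E\notin\Spec(H)$,
\[
\B(E):=w(H-E)^{-1}w=\A_0(E)+h_0(E)\PP(E),
\]
where $\A_0$ is compact, holomorphic in a full disc around $0$, and self-adjoint for real $E$.
\end{proposition}

\begin{proof}
Let $I$ be a small interval centered at $0$, and let $h_I(E)=\int_I(E'-E)^{-1}d\mu(E')$. By \eqref{e:sp},
\[
\B(E)-h_I(E)\PP(E)=w\,1_{\R\setminus I}(H)(H-E)^{-1}w+\int_I\frac{\PP(E')-\PP(E)}{E'-E}\,d\mu(E').
\]
The right side has the properties claimed for $\A_0$. It remains to show that $h_I-h_0$, which is real for $E<0$, is holomorphic near $0$.

At $\nu=N$ both functions have principal part $(N-\nu)^{-1}$. The upper edge of the positive axis is $\nu=iy$, $y=1/p$. There the reflection formula gives
\[
\operatorname{Im}h_0=\begin{cases}\frac\pi2(1+\tanh\pi y),& n\text{ even},\\ \frac\pi2(1+\coth\pi y),& n\text{ odd}.\end{cases}
\]
This is $\pi$ times the density of $\mu$, and so it equals $\operatorname{Im}h_I$. By Schwarz reflection, $h_I-h_0$ is holomorphic in a punctured disc. On the circles $|\nu|\in\N+\frac12$ we have $h_0=O(1)$ and $h_I=O(\log|\nu|)$. Indeed, the density of $\mu$ is $C^1$ up to $E=0$, and the atoms contribute $\sum 2\nu^2/(N(N^2-\nu^2))$. The singularity is therefore removable.
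\end{proof}

\section{The bound states of the perturbed atom}\label{s:bs}

In this section we prove Theorems \ref{t1} and \ref{t2}.

\subsection{The defect operator}
For $E\notin\Spec(H)$, the Birman--Schwinger principle says that $E$ is an eigenvalue of $H_W$ exactly when $J+\B(E)$ is not invertible. If it is invertible, then
\begin{equation}\label{e:T}
W-W(H_W-E)^{-1}W=w(J+\B(E))^{-1}w.
\end{equation}
Choose a small $E_0<0$ outside both spectra, and set
\[
c=h_0(E_0),\qquad h=h_0-c,\qquad \A=\A_0+c\PP .
\]
Then $\B=\A+h\PP$, and $J+\A(E_0)$ is invertible. By the analytic Fredholm theorem, $\T=(J+\A)^{-1}$ is meromorphic near $0$, with polar coefficients of finite rank. We define the \emph{defect operator}
\[
\K(p)=\Phi^\sharp(p)\,\T(p^2/2)\,\Phi(p)\qquad\text{on }L^2(S^{n-1}).
\]
It is compact, meromorphic near $p=0$, and self-adjoint for real $p$. Its nonzero eigenvalues are those of $\T\PP$, and $J+\B=(J+\A)(1+h\T\PP)$. Hence for large real $\nu\notin\N$,
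\begin{equation}\label{e:qc}
E(\nu)\in\Spec(H_W)\iff\ker\bigl(1+h(E(\nu))\,\K(i/\nu)\bigr)\neq0 .
\end{equation}

\subsection{The rank of the defect operator}

\begin{proposition}\label{p:rank}
If $\K(p)$ has rank at most $d<\infty$ for all small $p\ne0$, then $W=0$.
\end{proposition}

\begin{proof}
Write $\kappa=1/\nu$. Since $n\geq2$, we can fix orthogonal unit vectors $e,e'$, with $e'$ arbitrary. Put $z=e\cdot x$. Let $\kappa_0<b/4$ be small and positive. For $\re\kappa>\kappa_0$ and real $t,t'$ of absolute value less than $\kappa_0/2$, set
\begin{gather*}
\zeta=\sqrt{\kappa^2-t^2}\,e+te',\qquad \zeta'=-\sqrt{\kappa^2-t'^2}\,e+t'e',\\
\psi_\zeta(x)=e^{-\zeta\cdot x}\,{}_1F_1(\nu;\rho;\zeta\cdot x-\kappa r).
\end{gather*}
For real $\kappa$, Kummer's equation shows that $H\psi_\zeta=E\psi_\zeta$. We have $|\zeta-\kappa e|\le b$ and $|\zeta'+\kappa e|\le b$. The classical asymptotics of ${}_1F_1$ give $|{}_1F_1(\nu;\rho;y)|\le C(1+|y|)^C\max(1,e^{\re y})$, locally uniformly in $\nu$. Therefore, locally uniformly in $\kappa$,
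\begin{equation}\label{e:pw}
|\psi_\zeta|\le Ce^{-z\re\kappa+2br},\qquad|\psi_{\zeta'}|\le Ce^{z\re\kappa+2br}.
\end{equation}
We shall follow the amplitude
\begin{equation}\label{e:amp}
T_\kappa(t',t)=\int W\psi_{\zeta'}\psi_\zeta-\int W\psi_{\zeta'}\,(H_W-E)^{-1}W\psi_\zeta
\end{equation}
from small $\kappa$ to $\kappa=+\infty$.

\emph{Small $\kappa$.} Let $\kappa\in(\kappa_0,2\kappa_0)$, with $E$ outside both spectra. Then $\psi_\zeta$ and $\psi_{\zeta'}$ are $O(e^{br})$. Let $\mathcal S\subset L^2$ be the closed span of the functions $w\phi_lY$. Average $\psi_\zeta$ over each sphere $r=\text{const}$ against the normalized kernel $(1+\omega\cdot\omega')^j$. The results are finite combinations of the $\phi_lY$. They are uniformly $O(e^{br})$ and converge pointwise to $\psi_\zeta$ as $j\to\infty$. So $w\psi_\zeta\in\mathcal S$, and likewise $w\psi_{\zeta'}\in\mathcal S$.

No $\gamma_l(\pm i\kappa)$ vanishes, so both operators $\Phi(\pm i\kappa)$ have dense range in $\mathcal S$. The hypothesis then says that the compression of $\T$ to $\mathcal S$ has rank at most $d$. Now
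\[
(J+\B)^{-1}=\T(1+h\PP\T)^{-1},
\]
and the last factor preserves $\mathcal S$, since the range of $\PP$ lies in $\mathcal S$. By \eqref{e:T}, every $(d+1)\times(d+1)$ minor of the kernel $T_\kappa(t',t)$ vanishes.

\emph{Continuation.} For $\beta\geq0$ consider
\[
H_\beta=-\tfrac12(\nabla-\beta e)^2-1/r+W:\ H^1\to H^{-1},
\]
which is formally $e^{\beta z}H_We^{-\beta z}$. If $\re\kappa>\beta$, the symbol $(\xi+i\beta e)^2+\kappa^2$ has no real zero, and the potential is a compact perturbation. So $(H_\beta-E)^{-1}$, which exists for large real $\kappa$, is meromorphic for $\re\kappa>\beta$. In the strip $\beta<\re\kappa<\beta+2b$ we interpret the second integral in \eqref{e:amp} as
\begin{equation}\label{e:sec}
\int e^{-\beta z}W\psi_{\zeta'}\,v,\qquad v=(H_\beta-E)^{-1}e^{\beta z}W\psi_\zeta .
\end{equation}
By \eqref{e:pw}, both sources are bounded by $CU$, so they lie in $H^{-1}$.

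For compactly supported sources this pairing is independent of $\beta$. This is the argument of Combes and Thomas \cite{CT}: the claim is clear for imaginary $\beta$, and it follows by analyticity, first in $\beta$ for large $\kappa$ and then in $\kappa$. By truncation the same holds for our sources. Thus $T_\kappa$ is meromorphic on $\re\kappa>\kappa_0$, and its minors of size $d+1$ vanish throughout this half-plane.

\emph{Large $\kappa$.} Let $\kappa\to+\infty$ and take $\beta=\kappa-b$. For $0<\nu<\rho$, Euler's integral expresses ${}_1F_1(\nu;\rho;-y)$ as the mean of $e^{-ys}$ under the beta distribution with parameters $(\nu,\rho-\nu)$. The mass that this distribution gives to $[0,\nu^2]$ tends to $1$ as $\nu\to0$. In our case $0\le y\le2r/\nu$. So the hypergeometric factors lie in $(0,1]$ and tend to $1$ pointwise. The first term of \eqref{e:amp} therefore tends to $f(t+t')$, where
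\[
f(t)=\int W(x)\,e^{-t\,e'\cdot x}dx .
\]
Both sources in \eqref{e:sec} are now bounded by $U$. For each $\Theta>0$ the form $H_W-\Theta U$ is bounded below, while $\kappa^2-\beta^2\to\infty$. Hence for large $\kappa$,
\begin{align*}
\Theta\int U|v|^2&\le\langle H_Wv,v\rangle+\tfrac12(\kappa^2-\beta^2)\|v\|^2\\
&=\re\langle(H_\beta-E)v,v\rangle\le\int U|v| .
\end{align*}
The Cauchy--Schwarz inequality gives $\int U|v|\le\|U\|_1/\Theta$. Thus \eqref{e:sec} tends to zero.

It follows that the kernel $f(t+t')$ has rank at most $d$. So $f,f',\dots,f^{(d)}$ are linearly dependent near $0$, and hence on the imaginary axis. Let $W_{e'}\in L^1(\R)$ be the integral of $W$ over the hyperplanes orthogonal to $e'$. By uniqueness for the Fourier transform, $W_{e'}$ is annihilated by multiplication by a nonzero polynomial, so $W_{e'}=0$. Thus $\widehat W$ vanishes on the line $\R e'$. Since $e'$ is arbitrary, $W=0$.
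\end{proof}

\subsection{The Rydberg series}

\begin{lemma}\label{l:germ}
If $W\ne0$, there are infinitely many distinct nonzero germs $\tau_j(E)$, meromorphic at $0$ and real for real $E$, such that $\tau_j(p^2/2)$ is an eigenvalue of $\K(p)$ for all sufficiently small complex $p\ne0$.
\end{lemma}

\begin{proof}
We use Rellich's reduction \cite[Chs.~II, VII]{Kat}. By Proposition \ref{p:rank}, $\K\not\equiv0$. So $\K(p)=p^s(\K_*+O(p))$ for some $s\in\Z$, with $\K_*\neq0$ compact and self-adjoint. A nonzero eigenvalue of $\K_*$ determines a holomorphic Riesz projection $\Pi(p)$ for $p^{-s}\K(p)$. It has finite rank and is orthogonal for real $p$. By Rellich's theorem, the eigenvalues of $\K(p)$ on its range are nonzero meromorphic germs in $p$, real for real $p$.

Now replace $\K$ by $\K(1-\Pi)$ on a smaller disc, and repeat. By Proposition \ref{p:rank} we never reach the zero family. A given germ $\tau$ occurs only finitely often. Indeed, $\dim\ker(1-\K(p)/\tau(p))$ is finite and constant off a discrete subset of a punctured disc \cite[Ch.~I, Thm.~5.1]{GK}. We thus obtain infinitely many distinct germs.

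It remains to see that each germ is even. At $p=i/N$ the operator $\PP$ is nonnegative. So $\tau(i/N)$ is an eigenvalue of the self-adjoint operator $\PP^{1/2}\T\PP^{1/2}$, and is real. Since $\tau$ has real Laurent coefficients, its odd part vanishes at $i/N$ for all large $N\in\N$, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}, parts (1) and (2)]
For large real $\nu$ define $\delta_j(\nu)\in(0,1)$ by
\begin{equation}\label{e:def}
\pi\cot\pi\delta_j(\nu)=g(\nu)-c+\frac1{\tau_j(E(\nu))}.
\end{equation}
By continuity, $\nu=N+\delta_j(\nu)$ has a solution in $(N,N+1)$ for large $N$. At that point $1+h\tau_j=0$, so \eqref{e:qc} gives (1).

By \eqref{e:stir}, the right side of \eqref{e:def} has an asymptotic Laurent expansion in $\nu^{-2}$. If it is bounded, we apply the inverse cotangent. Otherwise we apply the inverse tangent to its reciprocal. In both cases $\delta_j$ has an expansion $\hat\delta_j\in\R[[\nu^{-2}]]$ that is not a constant integer, and
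\[
\hat g=\pi\cot\pi\hat\delta_j+c-1/\tau_j
\]
as formal Laurent series. So $\hat\delta_j$ determines $\tau_j$, and the expansions are pairwise different. If $\hat\delta_j$ converged, then $\hat g$ would converge, which it does not.
\end{proof}

\subsection{Rydberg series and algebraic rules}\label{s:dio}

\begin{proof}[Proof of Theorem \ref{t2}, part (3)]
The sequence $\nu_{j,N}$ has an asymptotic expansion $\hat\nu=N+a_0+a_1N^{-1}+\cdots$, which is the formal inverse of $\nu-\hat\delta_j(\nu)$. By part (2), $\hat\nu$ diverges.

Suppose that (3) fails for a rule $P$. Then for one of the series \eqref{e:puis}, the number $y_N=m_i(\nu_{j,N})$ is an integer for all $N$ in a set $A$ of positive upper density. The sequence $y_N$ has the asymptotic expansion $\hat y=m_i(\hat\nu)$ in descending fractional powers of $N$. Fix a positive integer $s$ larger than its leading exponent.

For a suitable $L$, infinitely many intervals of length $L$ contain $s+1$ points of $A$. Hence there are fixed integers $0=b_0<\dots<b_s$ such that $N+b_0,\dots,N+b_s\in A$ for infinitely many $N$. Let $\Delta_N$ be the divided difference of $y$ at these points. It tends to $0$, and for the $N$ just chosen it is rational with a fixed denominator. So $\Delta_N=0$ infinitely often.

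If $\hat y$ were not a polynomial, let $a'N^\alpha$ be its highest nonzero term with $\alpha\notin\{0,1,2,\dots\}$. We would then have $\Delta_N\sim a'\binom\alpha sN^{\alpha-s}$, which is nonzero for all large $N$. Thus $\hat y$ is a polynomial, and it is an integer if it is constant. In either case $P(\cdot,\hat y(N))$ is a nonzero polynomial over $\C(N)$, with root $-1/(2\hat\nu^2)$. So $\hat\nu$ is algebraic over $\C(N)$, and therefore convergent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Near $0$, the set $\Spec(H)$ depends only on the parity of $n$. So (1) implies (2), by \cite[Thm.~IV.2]{Sub} for even $n$ and by \cite[Sec.~6]{HS} for odd $n$. The negative spectrum of $H_W$ consists of isolated eigenvalues that accumulate only at $0$. Hence Lemma \ref{l:unit} shows that (2) implies (3). Proposition \ref{p:rule} shows that (3) implies (4), and Theorem \ref{t2}(3) shows that (4) implies (1).

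Clearly (1) implies (5). If $W\neq0$, then any finitely many of the functions $\delta_j$ take pairwise different values at every large $\nu$. The corresponding points $\nu_{j,N}$ are then distinct for all large $N$, so $D_W(N)\to\infty$.
\end{proof}

\section{Tails of one sign}

In this section we deduce Theorem \ref{t3} by comparison with an exponentially decaying potential. Let $\xi_W(\nu)$ be the number of eigenvalues of $H_W$ below $E(\nu)$ minus the same number for $H$, both counted with multiplicity.

\begin{lemma}\label{l:xi}
If $|W|\le C/(r(1+r))$ and $\epsilon>0$, then $\xi_W$ is bounded on the set where $\operatorname{dist}(\nu,\rho+\Z)\ge\epsilon$.
\end{lemma}

\begin{proof}
By the min-max principle we may assume $W=\pm C/(r(1+r))$. In angular momentum $l$, the operator $H$ is $-\frac12\partial_r^2+V_l$ on the half-line, where $V_l=\lambda(\lambda-1)/(2r^2)-1/r$. Adding $\pm C/r^2$ changes $\lambda$, and with it the value of $\nu$ at every eigenvalue, by $O(1/l)$. So only finitely many $l$ contribute to $\xi_W$ on the set in question.

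Fix one such $l$. Imposing a Dirichlet condition at a point $R$ and discarding $(0,R)$ changes the eigenvalue counts by a bounded amount. For $R$ large and $r\geq R$,
\[
V_l(r-2C)\le V_l(r)+W(r)\le V_l(r+2C).
\]
The two outer potentials give the unperturbed operator on $(R\mp2C,\infty)$. So the contribution of $l$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $W=W_+-W_-$, and suppose first that $W_+\le Ce^{-ar}/r$. The potential
\[
W'=W_+-e^{-ar/16}W_-\ \ge\ W
\]
decays exponentially. On the span $\mathcal D$ of the zero-energy solutions $\phi_l(r,0)Y$, consider the form
\[
\mathfrak q(\psi)=\int(3W'_+-W'_-)|\psi|^2 .
\]

\emph{Case 1: $\mathfrak q$ has finite negative index.} Give $\mathcal D$ the norm of $L^2(e^{-ar}r^{-1}dx)$. The form $\int W'_-|\psi|^2$ is closable, being a restriction of a closed form. By min-max, the associated self-adjoint operator has a finite-dimensional spectral subspace above $3C$. It is therefore bounded. Now $\phi_l(r,0)=r^l\,{}_0F_1(2\lambda;-2r)$, and the last factor is a normalized Bessel function, of absolute value at most $1$. Summing over an orthonormal basis of harmonics of degree $l$, we get
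\[
\int W'_-\phi_l^2\,dx\le C'\int e^{-ar}r^{2l-1}dx\le C''(2l+n)!\,a^{-2l}.
\]
On the shell $2l/a\le r\le4l/a$, the power series shows that ${}_0F_1(2\lambda;-2r)-e^{-r/l}\to0$ uniformly as $l\to\infty$. By Stirling's formula, the integral of $W'_-$ over this shell is $O(e^{-l})$. Hence $e^{ar/8}W'_-=e^{ar/16}W_-$ is integrable. Together with the pointwise bound on $W$, this shows that $W$ itself decays exponentially. Theorem \ref{t1} gives $D_W(N)\to\infty$.

\emph{Case 2: $\mathfrak q$ has infinite negative index.} Apply Section \ref{s:bs} to $W'$. Let $\T_0$ be the regular part of $\T$ at $0$, and put $\K_0=\Phi^\sharp\T_0\Phi$. The operator $\T_0(0)-J$ is compact, so $\T_0(0)\le J+\frac12$ up to an operator of finite rank. Also $\langle(J+\frac12)w\psi,w\psi\rangle=\frac12\mathfrak q(\psi)$. Hence $\K_0(0)$ has infinitely many negative eigenvalues.

The difference $\K-\K_0$ has bounded rank. So only boundedly many eigenvalues of $\K(p)$ can become unbounded as $p\to0$ through real values. After finitely many steps, therefore, the reduction in Lemma \ref{l:germ} reaches a family that is holomorphic at $0$. Its value at $0$ differs from $\K_0(0)$ by an operator of finite rank. By Rellich's theorem, we can choose the germs $\tau_j$ so that the numbers $\tau_j(0)$ are negative and increase strictly to $0$. By \eqref{e:def}, the limits $\delta_j(\infty)$ increase strictly to $1$.

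Consequently, for every $m$ there is $\epsilon>0$ such that $H_{W'}$ has at least $m$ eigenvalues with $N+\frac12<\nu<N+1-\epsilon$, for all large $N$. By min-max and Lemma \ref{l:xi},
\[
\xi_W(N+1-\epsilon)\ge\xi_{W'}(N+1-\epsilon)\ge m+\xi_{W'}(N+\tfrac12)\geq m-C_0 .
\]
For each fixed $\epsilon$ the left side is bounded in $N$, again by Lemma \ref{l:xi}. We can therefore choose $\epsilon_1>\epsilon_2>\cdots$ such that, for each $i$ and all large $N$,
\[
\xi_W(N+1-\epsilon_{i+1})>\xi_W(N+1-\epsilon_i).
\]
Then $H_W$ has an eigenvalue with $\nu\in[N+1-\epsilon_i,N+1-\epsilon_{i+1})$. These intervals are disjoint, so $D_W(N)\to\infty$.

If instead $W_-\le Ce^{-ar}/r$, use $W'=e^{-ar/16}W_+-W_-\le W$ and exchange $W'_+$ with $W'_-$ in $\mathfrak q$. Case 1 is unchanged. In Case 2 we have $\T_0(0)\geq J-\frac12$ up to finite rank, so that $\tau_j(0)\downarrow0$ and $\delta_j(\infty)\downarrow0$. This gives $\xi_W(N+\epsilon)\le C_0-m$, and the conclusion follows in the same way.

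Finally, the number of distinct eigenvalues with $\nu\le R$ grows faster than $R$. Lemmas \ref{l:lin} and \ref{l:unit} now give the last assertion.
\end{proof}

\section{Discussion}

\subsection{Physical considerations}
No finite part of the spectrum can play the role of the whole in Theorem \ref{t1}. The eigenvalues of the radial operators are simple, and their differentials at $W=0$ are the squares of the radial eigenfunctions. These squares are linearly independent, as one sees from their exponential rates and their orders of vanishing at the origin. By the implicit function theorem, any given number of hydrogen levels, with their multiplicities, is left unchanged by some nonzero radial $W\in C_c^\infty(\R^n)$.

It also matters that $W$ is a function. For $n=2,3$, a point interaction at the nucleus moves only the states with $l=0$, and it adds just one Rydberg series.

\subsection{Spectral theory considerations}
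Some condition at infinity is needed. Changing the charge, or displacing the nucleus, preserves the algebraic description of the spectrum, and a displacement is a perturbation of size $O(r^{-2})$ at infinity. One would like to have Theorem \ref{t1} for every $W$ that decays faster than $r^{-2}$. We have not proved this. Theorem \ref{t3} gives the count of levels in that range when the tail has one sign. For a general oscillating tail, $\K$ need not be meromorphic at zero energy, and our passage from the bound states to the Born limit is not available. We also do not know the rate at which $D_W(N)$ grows.

\end{document}
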